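# Admissible states from non-negative marginals, and their dependence on the commutation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which phase space functions represent quantum states. Let $R$ be the Wigner function of any one non-Gaussian pure state. We prove that a normalized function $F$ is a Wigner function iff every product $F\otimes R\otimes\cdots\otimes R$ has non-negative position marginals in all linear canonical coordinates. The criterion involves neither a star product nor a test against all pure states, and Planck's constant enters only through $R$. It fails for every Gaussian $R$. We then determine for which commutation relations a single function can be admissible: the possible sets of commutation matrices are exactly the compact sets invariant under a change of sign. In particular, every compact symmetric subset of the real line is a Narcowich–Wigner spectrum, which solves the problem of characterizing these spectra for mixed states. As a by-product, we disprove Narcowich's conjecture on convolutions of Wigner functions.

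## 1. Introduction

In the Weyl–Wigner formulation a quantum state is a real normalized function on phase space. It may take negative values, but its marginals are probability densities. Most functions with these properties do not represent states. An autonomous phase space theory therefore needs a rule that selects the admissible ones.

Dias and Prata [1] showed that a real normalized function is admissible iff its overlap with *every* pure state Wigner function is non-negative. They called this the mixed state quantum condition, and deduced from it the positivity of the marginals. Other complete criteria are the Kastler–Loupias–Miracle-Sole (KLM) conditions [2], their tomographic forms [3], Nha's conditions on normally ordered expansions [4], and the countable Gabor frame conditions of Cordero, de Gosson and Nicola [5]. Each of them tests a quantum mechanical quadratic form on a family of vectors that spans the Hilbert space. The structure to be recovered is thus built into the test.

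Admissibility also depends on Planck's constant. The values for which a function is admissible form its Narcowich–Wigner (NW) spectrum [6], a compact symmetric set which has recently been used to detect entanglement [7]. For a pure state it is $[-\hbar,\hbar]$ or $\{\pm\hbar\}$ [8]. For mixed states, Bröcker and Werner [9] found spectra with gaps and spectra that are convergent sequences. The general characterization was left open in [8] and, to our knowledge, has remained so. For more general commutation relations, it is known that two symplectic forms that differ by more than a sign have different, overlapping sets of states [10].

We address two questions: (i) can the mixed state quantum condition be recovered from the positivity of marginals? (ii) what constraints link the quantum conditions of different commutation relations? The answers are as follows.

1. Copies of a single pure state can replace the set of all pure states in the criterion of [1], and only marginals have to be inspected. A pure state serves this purpose iff it is not Gaussian (Theorem 2). No smoothness or decay is required of it.
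2. Compactness and symmetry are the only constraints, even for functions with Gaussian decay (Theorem 3).

Sections 2 and 3 collect the definitions and two elementary lemmas. Section 4 shows that one non-Gaussian pure state generates all the others. Section 5 derives the new quantum condition, and section 6 treats alternative commutation relations. Sections 7 and 8 contain examples: the first shows that the number of copies cannot in general be bounded, and the second disproves Narcowich's conjecture.

Throughout, phase space is flat, the number of degrees of freedom is finite but arbitrary, and $\hbar=1$.

## 2. Quantum states and their marginals

We write $z=(x,p)\in\mathbb R^{2d}$ and denote by $J$ the standard symplectic matrix. For a composite system, $J$ is the direct sum of the matrices of the parts.

A *quasi-distribution* on $\mathbb R^n$ is a tempered distribution $F$ whose characteristic function
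$$f(a)=\int F(z)\,e^{ia\cdot z}\,dz$$
is continuous. It is *normalized* if $f(0)=1$. We use lower case letters for characteristic functions and $*$ for ordinary convolution. We shall often need the Gaussians
$$G_s(z)=(\pi s)^{-n/2}e^{-|z|^2/s},\qquad g_s(a)=e^{-s|a|^2/4},\qquad G_s*G_t=G_{s+t}.$$

To a vector $\psi\in L^2(\mathbb R^d)$, normalized or not, we associate the quasi-distribution $W_\psi$ with $w_\psi(a)=\langle\psi|e^{ia\cdot\hat z}|\psi\rangle$. A *Wigner function* is a sum $\sum_iW_{\psi_i}$ with $\sum_i\|\psi_i\|^2=1$.

*Gaussian unitaries* are products of phase space translations and metaplectic operators. They act on $W_\psi$ by affine symplectic maps. Up to constant factors they include invertible linear changes of the variable $x$ and partial Fourier transforms [11]. A vector is *Gaussian* if it is a multiple of the image of the oscillator ground state under a Gaussian unitary.

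A subspace of $\mathbb R^{2d}$ is *Lagrangian* if it has dimension $d$ and the form $a\cdot Jb$ vanishes on it.

**Definition:** $F$ *has non-negative marginals* if the restriction of $f$ to every Lagrangian subspace is positive definite.

For integrable $F$, Bochner's theorem shows that this means
$$\int F\big(S(x,p)\big)\,dp\ \ge 0\quad\text{for almost all }x,\text{ for every symplectic matrix }S. \tag{1}$$
Planck's constant plays no role in this property.

Now let $\Omega$ be a real antisymmetric $n\times n$ matrix, possibly singular. It stands for the commutation relations $[\hat z_\alpha,\hat z_\beta]=i\Omega_{\alpha\beta}$. We call $F$, or $f$, *$\Omega$-positive* if the matrix
$$\Big(f(a_j-a_l)\,e^{\frac i2a_j\cdot\Omega a_l}\Big)_{j,l} \tag{2}$$
is positive semidefinite for every finite family of points $a_j$. For $\Omega=0$ this is ordinary positive definiteness. The KLM theorem [2] states that *a normalized quasi-distribution on $\mathbb R^{2d}$ is a Wigner function iff it is $J$-positive*.

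We set
$$\mathcal W(F)=\{\Omega:\ F\text{ is }\Omega\text{-positive}\}.$$
The NW spectrum of $F$ is $\{\eta\in\mathbb R:\eta J\in\mathcal W(F)\}$. For $\Omega=\eta J$ the phases in (2) equal $1$ on a Lagrangian subspace. Hence every $F$ with non-empty NW spectrum has non-negative marginals.

## 3. Twisted positivity

The following facts are standard for $\Omega=\eta J$ [6, 9]. We include the short proofs for general $\Omega$. Matrix norms are operator norms.

**Lemma 1:**

(a) The $\Omega$-positive quasi-distributions form a convex cone. It is invariant under translations and closed under pointwise convergence of characteristic functions.

(b) If $f$ is $\Omega$-positive, then it is $(-\Omega)$-positive, and $f(-a)$ is $\Omega$-positive. If moreover $h$ is $\Omega'$-positive, then $fh$ is $(\Omega+\Omega')$-positive.

(c) $G_s$ is $\Omega$-positive whenever $\|\Omega\|\le s$.

(d) If $F,H\in L^2$ are $\Omega$-positive, then $\int FH\,dz\ge0$.

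(e) If $F$ is normalized and $\Omega$-positive, with $(1+|z|^2)F\in L^1$, then $\|\Omega\|\le2\|\Sigma\|$, where $\Sigma=\int zz^TF\,dz$.

**Proof:** A translation conjugates (2) by a diagonal unitary matrix, and the rest of (a) is clear. For (b), replace $a_j$ by $-a_j$, transpose, and use Schur's product theorem. For (c), write
$$g_s(a-b)e^{\frac i2a\cdot\Omega b}=g_s(a)g_s(b)\exp\big(\tfrac12a\cdot(s+i\Omega)b\big).$$
Since $s+i\Omega\ge0$, the exponent is a positive semidefinite kernel, and hence so is its exponential.

In (d), the integrable function $f(-a)h(a)$ is positive definite by (b). Its integral, which is $(2\pi)^n\int FH$, is therefore non-negative. In (e), the mixed second derivatives of the kernel $f(a-b)e^{\frac i2a\cdot\Omega b}$ at the origin give $\Sigma+\frac i2\Omega\ge0$, and $-\|\Omega\|$ is an eigenvalue of $i\Omega$. $\Box$

The next lemma expresses the superposition principle in phase space.

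**Lemma 2:** Let $\|\Omega\|\le s$. Take finitely many $k_j\in\mathbb R^n$ and $c_j\in\mathbb C$, and put $m_{jl}=\frac12\Omega(k_j+k_l)$. Then the real function
$$H(z)=\sum_{j,l}c_j\bar c_l\,e^{\frac i2k_j\cdot\Omega k_l}\,G_s(z-m_{jl})\,e^{i(k_j-k_l)\cdot(z-m_{jl})} \tag{3}$$
is $\Omega$-positive.

**Proof:** Its characteristic function is
$$h(a)=\sum_{j,l}c_j\bar c_l\,e^{\frac i2k_j\cdot\Omega k_l}\,g_s(a+k_j-k_l)\,e^{ia\cdot m_{jl}}. \tag{4}$$
Let $\kappa(a,b)=g_s(a-b)e^{\frac i2a\cdot\Omega b}$ and $u_j(a)=c_je^{\frac i2a\cdot\Omega k_j}$. Expanding the phases gives
$$h(a-b)e^{\frac i2a\cdot\Omega b}=\sum_{j,l}u_j(a)\overline{u_l(b)}\,\kappa(a+k_j,b+k_l).$$
This kernel is positive semidefinite because $\kappa$ is. $\Box$

In particular, take the two points $\pm k/2$ with coefficients $1$, and translate by $m$. We find that
$$G_s\big(z-m-\tfrac12\Omega k\big)+G_s\big(z-m+\tfrac12\Omega k\big)+2G_s(z-m)\cos\big(k\cdot(z-m)\big) \tag{5}$$
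is $\Omega$-positive.

## 4. Pure states

We now determine which wavefunctions can be obtained from a given one by forming composite systems, applying linear canonical transformations and conditioning on positions. Section 5 will show that these operations respect the positivity of marginals.

**Definition:** A family $\mathcal S$ of sets $\mathcal S_n\subset L^2(\mathbb R^n)$, $n\ge1$, is *stable* if:

- (S1) each $\mathcal S_n$ is closed in norm and under multiplication by complex numbers;
- (S2) $\psi\in\mathcal S_n$ and $\chi\in\mathcal S_m$ imply $\psi\otimes\chi\in\mathcal S_{n+m}$;
- (S3) each $\mathcal S_n$ is invariant under Gaussian unitaries;
- (S4) if $\Psi\in\mathcal S_{n+m}$, then the slice $\Psi_y=\Psi(\cdot,y)$ lies in $\mathcal S_n$ for almost all $y\in\mathbb R^m$.

We do not assume that Gaussian vectors are available. They appear automatically.

**Lemma 3:** A stable family that contains a non-zero vector contains all Gaussian vectors.

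**Proof:** Let $E(u)=\|xu\|^2+\|u'\|^2$ for $u\in L^2(\mathbb R)$.

*Step 1: a vector of finite energy.* By (S4), $\mathcal S_1$ contains some $\psi\ne0$. For $a,b\in\mathbb R^2$ put
$$u_{a,b}(x)=\psi(x)\,\psi(a_1x+b_1)\,\psi(a_2x+b_2).$$
For fixed $a$, this function of $(x,b)$ arises from $\psi^{\otimes3}$ by an invertible linear change of variables. Hence $u_{a,b}\in\mathcal S_1$ for almost all $b$.

For $x\neq0$ we have $\int|\psi(a_ix+b_i)|^2da_i=\|\psi\|^2/|x|$. So, for every $b$,
$$\int\|xu_{a,b}\|^2\,da=\|\psi\|^6 .$$
The set of pairs $(a,b)$ with $0<\|xu_{a,b}\|<\infty$ thus has positive measure. By Fubini's theorem it contains a pair with $a_1a_2\ne0$ and $u_{a,b}\in\mathcal S_1$.

The Fourier transform of this $u_{a,b}$ is a non-zero element of $\mathcal S_1$ in the Sobolev space $H^1(\mathbb R)$. Repeat the construction with it in place of $\psi$. Since $H^1(\mathbb R)$ is an algebra, we obtain a non-zero $u\in\mathcal S_1$ with $E(u)<\infty$.

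*Step 2: a minimizer.* Let $E_0$ be the infimum of $E$ over the unit vectors of $\mathcal S_1$. Sets of unit vectors with $E\le C$ are compact in $L^2$, and $E$ is lower semicontinuous. So the infimum is attained, at a vector that we now call $\psi$.

Let $u\in\mathcal S_1$ be non-zero, of finite energy, with mean position $\bar x(u)$ and mean momentum $\bar p(u)$. Translating $u$ to the origin gives
$$E(u)\ge\big(E_0+\bar x(u)^2+\bar p(u)^2\big)\|u\|^2. \tag{6}$$
In particular $\bar x(\psi)=\bar p(\psi)=0$.

*Step 3: the minimizer is Gaussian.* Write $\psi(x_1)\psi(x_2)\psi(x_3)=\Psi(x,y)$ in orthonormal coordinates, with $x=(x_1+x_2+x_3)/\sqrt3$ and $y\in\mathbb R^2$. Because the means of $\psi$ vanish, $\|x\Psi\|^2+\|\partial_x\Psi\|^2=E_0$. Almost every slice $\Psi_y$ lies in $\mathcal S_1$, so (6) yields
$$E_0=\int E(\Psi_y)\,dy\ \ge\ E_0+\int\bar x(\Psi_y)^2\,\|\Psi_y\|^2\,dy .$$
Consequently $\int x|\Psi(x,y)|^2dx=0$ for almost all $y$.

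Let $c(t)=\int|\psi(x)|^2e^{itx}dx$, which is a $C^2$ function. If $t_1+t_2+t_3=0$, then $\sum t_ix_i$ depends only on $y$. It follows that
$$c'(t_1)c(t_2)c(t_3)+c(t_1)c'(t_2)c(t_3)+c(t_1)c(t_2)c'(t_3)=0 .$$
Near the origin, $\ell=c'/c$ therefore satisfies $\ell(t_1)+\ell(t_2)+\ell(-t_1-t_2)=0$. So $\ell$ is odd, additive and continuous there, and hence linear. Thus $c(t)=\exp(-\frac12t^2\|x\psi\|^2)$ near $0$. The identity extends to all $t$, because a normal law is determined by its moments.

Phase space rotations preserve $E$ and $\mathcal S_1$, so the same argument applies to every rotation of $\psi$. This gives $w_\psi(a)=\exp(-\frac12\|(a\cdot\hat z)\psi\|^2)$. Then $W_\psi\geq 0$, and $\psi$ is Gaussian by Hudson's theorem [12]. Properties (S1)–(S3) supply the other Gaussian vectors. $\Box$

**Lemma 4:** If $\mathcal S$ is stable, $\Psi\in\mathcal S_{n+1}$ and $\chi\in\mathcal S_1$, then the *contraction* $\int\Psi(\cdot,y)\chi(y)\,dy$ lies in $\mathcal S_n$.

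**Proof:** The function
$$\Theta(x,s,k)=\int\Psi(x,y)\,\chi(y-s)\,e^{-iky}dy$$
arises from $\Psi\otimes\chi$ by a change of variables and a partial Fourier transform. Hence $\Theta(\cdot,s,k)\in\mathcal S_n$ for almost all $(s,k)$. By the Cauchy–Schwarz inequality this slice depends continuously on $(s,k)$ in $L^2$. So $\Theta(\cdot,0,0)\in\mathcal S_n$ by (S1). $\Box$

**Theorem 1:** If a stable family contains a non-Gaussian vector $\varphi\neq0$, then $\mathcal S_n=L^2(\mathbb R^n)$ for all $n$.

**Proof:** Let $h_\alpha$ be the Hermite basis. We identify $\sum_\alpha\psi_\alpha h_\alpha$ with its Bargmann function $B(\zeta)=\sum_\alpha\psi_\alpha\zeta^\alpha/\sqrt{\alpha!}$. The ground state becomes $1$. The maps $B\mapsto B(U\zeta)$, with $U$ unitary, and $B\mapsto e^{-\bar v\cdot\zeta}B(\zeta+v)$ are multiples of Gaussian unitaries [11]. Since Hermite functions are real, the contraction of $B(\zeta,u)$ with $\sum_kX_ku^k$ is
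$$\sum_kX_k\,\partial_u^kB(\zeta,0). \tag{7}$$
By Lemma 3, the Gaussian vectors $1$, $e^u$ and $e^{u^2/4}$ lie in $\mathcal S_1$.

We claim that
$$B\in\mathcal S_n,\quad T:\mathbb C^m\to\mathbb C^n\text{ linear},\quad\|T\|\le1\quad\Longrightarrow\quad B\circ T\in\mathcal S_m. \tag{8}$$
Indeed, $T$ is a block of a unitary matrix of size $m+n$. We tensor $B$ with $m$ ground states and apply this unitary. We then set the extra variables to zero by contracting with $1$.

The Bargmann function of a non-Gaussian vector has a zero ([12]; see also [8, Proposition 2.4]). Translate a zero of $\varphi$ to the origin and use (8) to restrict to a complex line on which the function is not identically zero. Thus $\mathcal S_1$ contains a non-trivial function with a zero.

Let $q\ge1$ be the least order of a zero of any non-trivial function in $\mathcal S_1$. After a translation, some $B\in\mathcal S_1$ has a zero of order $q$ at the origin. As $\varepsilon\to0$, the functions $\varepsilon^{-q}B(\varepsilon\zeta)$ converge in norm to a non-zero multiple of $\zeta^q$. So $\zeta^q\in\mathcal S_1$, and $(\zeta+u)^q\in\mathcal S_2$ by (8) and homogeneity. Contracting with $e^{u^2/4}$ gives
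$$\zeta^q+\tfrac14q(q-1)\zeta^{q-2}+\cdots\ \in\ \mathcal S_1 .$$
If $q\ge2$, this polynomial is not of the form $(\zeta-\zeta_0)^q$, so it has a zero of order less than $q$. Therefore $q=1$ and $\zeta\in\mathcal S_1$. By (S2), (8) and homogeneity, $\mathcal S$ now contains every product of linear forms.

We finish with the construction of Aralov et al. [13]. A homogeneous complex polynomial of degree $k\ge1$ is a sum of powers of linear forms, $P=\sum_{j=1}^r\ell_j^k$. The polynomial
$$\prod_{j=1}^r\big(u^k+\ell_j(\zeta)^k\big)$$
is a product of linear forms. Its contraction with $u^{k(r-1)}$ is a non-zero multiple of $P$. So $\mathcal S$ contains all homogeneous polynomials. By (7), contraction with $e^u$ sets one variable equal to $1$, so $\mathcal S$ contains all polynomials. These are dense, and (S1) completes the proof. $\Box$

We add two remarks on the origin of these arguments.

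1) The passage from a zero to some number state $\zeta^q$ appears in Wei, Wu, Liu and Liu [14, Lemma 24]. The preparation of arbitrary polynomials by photon additions and photon counting is Theorem 1 of [13]. Both works take the ground state, or projection onto it, as given. Lemma 3 removes this assumption, which is what allows a criterion in terms of marginals alone. A fermionic analogue of the universality of non-Gaussian states is in [15].

2) The functional equation in Step 3 is that of the Kagan–Linnik–Rao characterization of the normal law [16]. Proving that an optimizer is Gaussian by rotating several copies of it is a method of Lieb and of Geng and Nair [17].

## 5. Mixed states

We can now state the new quantum condition.

**Theorem 2:** Let $R=W_\varphi$, where $\varphi$ is a unit vector with any number of degrees of freedom. For a normalized quasi-distribution $F$ on $\mathbb R^{2d}$, consider the condition
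$$F\otimes R^{\otimes N}\ \text{ has non-negative marginals for every }N\ge0. \tag{9}$$

(a) If $\varphi$ is not Gaussian, then $F$ is a Wigner function iff (9) holds.

(b) If $\varphi$ is Gaussian, then (9) holds for some $F$ that are not Wigner functions.

**Proof:** If $\varphi$ is Gaussian, then $G_s\otimes R^{\otimes N}$ is pointwise positive. For $s<1$, $G_s$ is not a Wigner function, by Lemma 1(e). This proves (b). Necessity in (a) holds because a tensor product of Wigner functions is a Wigner function.

Now assume (9), with $\varphi$ non-Gaussian. Call a set of vectors *compatible* if
$$F\otimes W_{\psi_1}\otimes\cdots\otimes W_{\psi_k}$$
has non-negative marginals for every finite list of its elements, repetitions allowed. By hypothesis $\{\varphi\}$ is compatible. The union of a chain of compatible sets is compatible. By Zorn's lemma, $\varphi$ therefore belongs to a maximal compatible set $\mathcal S$.

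*Step 1: $\mathcal S$ is stable.* Let $\chi$ be produced from elements of $\mathcal S$ by one of the operations in (S1)–(S4). By maximality it suffices to show that $\mathcal S\cup\{\chi\}$ is compatible.

For multiples and tensor products this is immediate. A Gaussian unitary composes the characteristic function with a symplectic map and multiplies it by a character, and neither operation affects the positivity of the marginals. Norm limits give pointwise limits of characteristic functions, which preserve positive definiteness.

It remains to treat the slices of a vector $\Psi\in\mathcal S_{n+m}$. The map $y\mapsto|\Psi_y\rangle\langle\Psi_y|$ is integrable in trace norm, so almost every $y_0$ is one of its Lebesgue points. At such a point, for all $a$,
$$\int w_{\Psi_y}(a)\,G_\varepsilon(y-y_0)\,dy\ \longrightarrow\ w_{\Psi_{y_0}}(a)\qquad(\varepsilon\to0). \tag{10}$$

Put $\chi=\Psi_{y_0}$ and take a list from $\mathcal S\cup\{\chi\}$ in which $\chi$ occurs $k$ times. Let $f_0(a_0)$ be the characteristic function of the product of $F$ with the other factors. Let $\Lambda$ be a Lagrangian subspace in the variables $a=(a_0,a_1,\dots,a_k)$.

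Replace each $\chi$ by $\Psi$. Then $\Lambda$, together with the $km$ added position directions, spans a Lagrangian subspace of the larger space. Since $\mathcal S$ is compatible, the function
$$\Gamma(a,t)=f_0(a_0)\prod_{\nu=1}^k\int w_{\Psi_y}(a_\nu)\,e^{it_\nu\cdot y}\,dy$$
is positive definite on $\Lambda\times\mathbb R^{km}$. By Bochner's theorem it is the characteristic function of a finite positive measure $\mu(d\xi,dy_1,\dots,dy_k)$. Multiply by $\prod_\nu(2\pi)^{-m}g_\varepsilon(t_\nu)e^{-it_\nu\cdot y_0}$ and integrate over $t$:
$$f_0(a_0)\prod_{\nu}\int w_{\Psi_y}(a_\nu)G_\varepsilon(y-y_0)\,dy=\int e^{ia\cdot\xi}\prod_\nu G_\varepsilon(y_\nu-y_0)\,d\mu .$$
The right-hand side is positive definite on $\Lambda$. By (10), so is $f_0(a_0)\prod_\nu w_\chi(a_\nu)$. This proves (S4).

*Step 2: $F$ is $J$-positive.* By Theorem 1, $\mathcal S$ contains every vector. Let $\theta(a_x,a_p)=(a_x,-a_p)$. This map reverses the symplectic form, so $\{(-a,\theta a):a\in\mathbb R^{2d}\}$ is Lagrangian. Also $w_{\bar\psi}(\theta a)=w_\psi(a)$. Since $F\otimes W_{\bar\psi}$ has non-negative marginals, $f(-a)w_\psi(a)$ is positive definite for every $\psi\in L^2(\mathbb R^d)$.

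Let $H$ be given by (3), with $\Omega=J$ and $s\ge1$. By Lemma 2 and the KLM theorem, $h$ is a convergent sum of functions $w_\psi$. Hence $f(-a)h(a)$ is positive definite. It is also integrable: every vector lies in a Lagrangian subspace, so the case $N=0$ of (9) gives $|f|\le1$. Therefore
$$\Big(\frac s{4\pi}\Big)^{d}\int f(-a)h(a)\,da\ \ge0 .$$
As $s\to\infty$, $(s/4\pi)^dg_s$ is an approximate identity. Using (4) and $(k_l-k_j)\cdot m_{jl}=-k_j\cdot Jk_l$, we obtain in the limit
$$\sum_{j,l}c_j\bar c_l\,f(k_j-k_l)\,e^{-\frac i2k_j\cdot Jk_l}\ \ge0 .$$
So $F$ is $(-J)$-positive. By Lemma 1(b) and the KLM theorem, it is a Wigner function. $\Box$

The theorem has several consequences.

(i) It classifies all normalized quasi-distributions. If (9) fails, $F$ is not a quantum state. If (9) holds, the usual purity test [1] applies: the state is pure when $\int F^2=(2\pi)^{-d}$, and strictly mixed otherwise.

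(ii) Consider any theory whose states are normalized quasi-distributions with non-negative marginals, and in which tensor products of states are states. Suppose it contains one non-Gaussian pure quantum state, for some value of $\hbar$. Then *all* its states are quantum states, for that same $\hbar$. This restricts the generalized phase space theories of the kind studied in [18], when they obey these two rules.

(iii) Purity of $R$ cannot be weakened to approximate purity. For $0<\lambda<\frac12$ define $R_\lambda$ by $r_\lambda(a)=r(\sqrt{1-\lambda}\,a)\,g_\lambda(a)$. By Lemma 1(b,c), its NW spectrum contains $[1-2\lambda,1]$. So $R_\lambda$ is a Wigner function, and it tends to $R$ as $\lambda\to0$. However, for $\eta=1-2\lambda$ every product $G_\eta\otimes R_\lambda^{\otimes N}$ is $\eta J$-positive. The inadmissible function $G_\eta$ thus satisfies (9) with $R_\lambda$ in place of $R$.

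## 6. Alternative commutation relations

We turn to the second question of the introduction. In this section $n=2d$.

**Theorem 3:** Let $K$ be a set of real antisymmetric $n\times n$ matrices. There is a normalized quasi-distribution $F$ with $\mathcal W(F)=K$ iff $K$ is compact and $K=-K$. In that case $F$ can be chosen real, with both $|F|$ and $|f|$ bounded by Gaussians.

The construction rests on (5). An interference fringe becomes admissible once two Gaussian peaks are added to it, at positions that depend on $\Omega$. We arrange many fringes so that, for $\Omega\in K$, their peaks are spread out and fit under a background of bounded height. For one prescribed $\Omega_0\notin K$, all the fringes require a peak at the same point, and the background is too low.

**Lemma 5:** Let $K=-K$ be compact, with $\|\Omega\|\le1$ on $K$. Let $\Omega_0\notin K$ and $\|\Omega_0\|\le2$. Then there are real functions $\Phi$ and $H_\Omega$, for $\|\Omega\|\le2$, and a constant $C$, such that:

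(a) $\Phi$ is $\Omega$-positive for all $\Omega\in K$, and each $H_\Omega$ is $\Omega$-positive;

(b) $|\Phi(z)|$ and $|H_\Omega(z)|$ are at most $Ce^{-|z|^2/3}$, and the characteristic function of $\Phi$ has modulus at most $Ce^{-|a|^2/4}$;

(c) $\int\Phi H_\Omega\,dz\le-1$ for all $\Omega$ in a neighbourhood of $\Omega_0$ in the ball $\|\Omega\|\le2$.

**Proof:** Fix an integer $M>4^n(2n+1)^2$ and distinct numbers $t_1,\dots,t_M\in(1,2)$. For a large parameter $L$ put
$$v_j=(t_j,t_j^2,\dots,t_j^n),\qquad k_j=Lv_j,\qquad m_j=\tfrac12\Omega_0k_j,\qquad e_j^\pm(\Omega)=\tfrac12(\Omega_0\pm\Omega)k_j .$$
Note that $k_j\cdot m_j=0$.

Any $n+1$ of the $v_j$ are affinely independent, by the Vandermonde determinant. For $\Omega\in K$ the matrices $\Omega_0\pm\Omega$ are non-zero, so neither can map $n+1$ of the $v_j$ to a single point. By compactness of $K$ there is thus a $\delta>0$, independent of $L$ and of $\Omega\in K$, with the following property: for each sign, a ball of radius $\delta L$ contains $e_j^\pm(\Omega)$ for at most $n$ indices $j$.

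Define
$$b(z)=\sup_{\Omega\in K}\ \sum_{j,\pm}G_1\big(z-e_j^\pm(\Omega)\big),$$
with $b=0$ if $K$ is empty. For large $L$,
$$0\le b\le\big(2n+2Me^{-\delta^2L^2}\big)G_1(0)\le(2n+1)G_1(0). \tag{11}$$
All the centres lie within distance $O(L)$ of the origin. Hence $\|b\|_1=O(L^n)$, and for fixed $L$ the function $b$ is bounded by a multiple of $G_2$. Set
$$\Phi(z)=(G_1*b)(z)+2\sum_{j=1}^MG_2(z-m_j)\cos(k_j\cdot z).$$

Let $\Omega\in K$. Then $\Phi$ is the sum of the $M$ functions (5) with $s=2$, $m=m_j$, $k=k_j$, and of
$$G_1*\Big(b-\sum_{j,\pm}G_1\big(\cdot-e_j^\pm(\Omega)\big)\Big).$$
The function in brackets is non-negative, hence $0$-positive. By Lemma 1(a–c), $\Phi$ is $\Omega$-positive.

Let $H_\Omega$ be the function (3) with $s=2$, points $0,k_1,\dots,k_M$ and coefficients $1,-M^{-1/2},\dots,-M^{-1/2}$. Statements (a) and (b) now hold for every fixed $L$. At $\Omega_0$ we have
$$H_{\Omega_0}(z)=G_2(z)+\frac1M\sum_jG_2(z-2m_j)-\frac2{\sqrt M}\sum_jG_2(z-m_j)\cos(k_j\cdot z)+\cdots,$$
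where the dots stand for the terms of (3) with $j\ne l$ and $j,l\ge1$.

Split the cosines into exponentials. Each term of $\Phi$ and of $H_{\Omega_0}$ then has a *frequency* $k$, in the sense that its characteristic function is $O(L^n)\,e^{-|a+k|^2/4}$. By Parseval's identity, the product of two terms with frequencies $k,k'$ has integral $O(L^{2n}e^{-|k+k'|^2/8})$. As $L\to\infty$, this tends to zero unless $k+k'=0$.

The frequencies in $\Phi$ are $0$ and $\pm k_j$, all distinct. The omitted terms of $H_{\Omega_0}$ have frequencies $k_j-k_l$. These match none of the former, because $0<|t_j-t_l|<1<t_i$. Hence
$$\int\Phi H_{\Omega_0}=\int(G_1*b)\Big(G_2+\frac1M\sum_jG_2(\cdot-2m_j)\Big)-2\sqrt M\int G_2^2+o(1).$$
Now use (11) and $\int G_2^2=G_4(0)=2^{-n}G_1(0)$:
$$\int\Phi H_{\Omega_0}\le2G_1(0)\big(2n+1-2^{-n}\sqrt M\big)+o(1).$$
By the choice of $M$, this is negative for large $L$. Fix such an $L$, and multiply $\Phi$ by a positive constant so that the integral equals $-2$. The integral is continuous in $\Omega$ by dominated convergence, which gives (c). $\Box$

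**Proof of Theorem 3:** *Necessity.* The set $\mathcal W(F)$ is closed because (2) is continuous in $\Omega$. It is symmetric by Lemma 1(b). Suppose it contains matrices with $\|\Omega_i\|\to\infty$. Choose $a_i,b_i\to0$ with $a_i\cdot\Omega_ib_i=2\pi$. The matrices (2) for the points $0,a_i,b_i$ converge to
$$\begin{pmatrix}1&1&1\\1&1&-1\\1&-1&1\end{pmatrix},$$
whose quadratic form equals $-3$ at $(1,-1,-1)$. This is a contradiction, so $\mathcal W(F)$ is bounded.

*Sufficiency.* Replacing $f(a)$ by $f(\lambda a)$ multiplies $\mathcal W(F)$ by $\lambda^2$. We may therefore assume that $\|\Omega\|\le1$ on $K$.

Countably many of the neighbourhoods given by Lemma 5, say $U_1,U_2,\dots$, cover $\{\|\Omega\|\le2\}\setminus K$. Let $\Phi_j$, $H_{j,\Omega}$ and $C_j$ be the corresponding data, and put $\Phi_0=G_1$. By Lemma 5(b) there are constants $C_{ij}$, independent of $\Omega$, $u$ and $v$, such that
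$$\int|\Phi_i(z-u)\,H_{j,\Omega}(z-v)|\,dz\le C_{ij}\,e^{-|u-v|^2/6}. \tag{12}$$

Fix $\varepsilon>0$. Put $z_0=0$ and write $\gamma_j=e^{-|z_j|^2/7}$. Choose $z_1,z_2,\dots$ successively, each so far from the origin that
$$\sum_{i<j}C_{ij}e^{-|z_i-z_j|^2/6}\le\frac{\gamma_j}4,\qquad \gamma_jC_{ji}\le2^{-j}\frac{\gamma_i}4\ \ (1\le i<j),\qquad C_je^{-|z_j|^2/56}\le2^{-j}\varepsilon . \tag{13}$$
The first inequality can be met because $\frac16>\frac17$. Define
$$F(z)=\sum_{j\ge0}\gamma_j\,\Phi_j(z-z_j).$$
We have $\frac17=\frac18+\frac1{56}$ and $\frac18|z_j|^2+\frac13|z-z_j|^2\ge\frac1{11}|z|^2$. The last inequality in (13) then shows that the series converges, with
$$|F(z)-G_1(z)|\le\varepsilon e^{-|z|^2/11},\qquad|f(a)-g_1(a)|\le\varepsilon e^{-|a|^2/4}. \tag{14}$$
By Lemma 1(a,c) and Lemma 5(a), $K\subset\mathcal W(F)$.

If $\Omega\in U_j$, then Lemma 5(c), (12) and (13) give
$$\int F(z)\,H_{j,\Omega}(z-z_j)\,dz\le-\gamma_j+\frac{\gamma_j}4+\frac{\gamma_j}4<0. \tag{15}$$
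By Lemma 1(d), $\Omega\notin\mathcal W(F)$.

Finally, take $\varepsilon$ small. By (14), $f(0)>0$, and the second moment matrix of $F/f(0)$ is close to that of $G_1$, which is $\frac12I$. Lemma 1(e) then excludes every $\Omega$ with $\|\Omega\|>2$. So $F/f(0)$ has all the required properties. $\Box$

**Corollary:** The NW spectra of strictly mixed states are exactly the compact symmetric subsets of $\mathbb R$ that contain $\pm1$.

**Proof:** Necessity follows from Theorem 3 and the KLM theorem. Given such a set $X$, apply the construction to $K=\{\eta J:\eta\in X\}$, with a scale factor $\lambda^2\ge\max(2,\max X)$. The result is a Wigner function with NW spectrum $X$. By (14), its purity $(2\pi)^d\int F^2$ tends to $\lambda^{-2d}\le\frac12$ as $\varepsilon\to0$. So it is strictly mixed for small $\varepsilon$. $\Box$

For instance, a spectrum can be a Cantor set. A mixed state can also have spectrum $\{\pm1\}$ or $[-1,1]$, so no spectrum certifies purity.

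Theorem 3 also extends the comparison of two symplectic forms in [10] to arbitrary bounded families. The quantum conditions for a bounded set $K$ of commutation matrices imply the condition for $\Omega$ iff $\Omega$ or $-\Omega$ lies in the closure of $K$.

## 7. Example 1: the harmonic oscillator

Let $d=1$, and take as reference the first excited state,
$$R(z)=W_{h_1}(z)=\pi^{-1}(2|z|^2-1)e^{-|z|^2}.$$

The Gaussians $G_s$ are positive, so they all satisfy (9) for $N=0$. For $N=1$, consider the joint marginal of the commuting variables $x_1-x_2$ and $p_1+p_2$. Its value at the origin is
$$\int G_s(x,p)\,R(x,-p)\,dx\,dp=\frac{s-1}{\pi(s+1)^2}.$$
A single copy of $R$ thus enforces the Heisenberg bound $s\ge1$. The same integral appears in [1] as an overlap.

No fixed number of copies is enough for all $F$.

**Theorem 4:** For every $N$ there is a real normalized Schwartz function $F$ which is not a Wigner function, although $F\otimes W_{h_1}^{\otimes N}$ has non-negative marginals.

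**Proof:** Let $\mathcal Z$ consist of $0$ and of the vectors whose Bargmann function has at most $N$ zeros, counted with multiplicity. This cone is closed, by Hurwitz's theorem (compare [19]), and it does not contain $h_{N+1}$. So there is a $\beta\in[\frac12,1)$ with
$$|\langle h_{N+1}|v\rangle|^2\le\beta\|v\|^2\qquad\text{for all }v\in\mathcal Z .$$

The operator $Th_k=2^{-k}h_k$ acts as $B(\zeta)\mapsto B(\zeta/2)$, and so preserves $\mathcal Z$. Hence
$$A=T\big(1-\beta^{-1}|h_{N+1}\rangle\langle h_{N+1}|\big)T$$
satisfies $\langle v|A|v\rangle\ge0$ on $\mathcal Z$. It has a negative eigenvalue, and its trace $\frac43-\beta^{-1}4^{-N-1}$ is positive. Define $F$ by $f(a)=\operatorname{Tr}(Ae^{ia\cdot\hat z})/\operatorname{Tr}A$. It is a Gaussian minus a multiple of $W_{h_{N+1}}$, and it is not a Wigner function.

Let $\chi$ be a Gaussian vector in $1+N$ variables. Its Bargmann function is the exponential of a quadratic polynomial. Its contraction with $N$ copies of $h_1$ is
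$$v=\partial_{u_1}\cdots\partial_{u_N}\chi\big|_{u=0}.$$
This is a polynomial of degree at most $N$ times a function without zeros, so $v\in\mathcal Z$. With $P=F\otimes W_{h_1}^{\otimes N}$, the overlap $\int PW_\chi$ is a positive multiple of $\langle v|A|v\rangle$, and is therefore non-negative.

Given a symplectic matrix $S$, choose $\chi$ so that $W_\chi(S(x,p))$ is proportional to $\exp(-|x-x_0|^2/s-s|p|^2)$. Dividing by $(\pi s)^{(N+1)/2}$ and letting $s\to0$, we obtain $\int P(S(x_0,p))\,dp\ge0$. This is (1). $\Box$

## 8. Example 2: convolutions of Wigner functions

Suppose the NW spectrum of a Wigner function $F_0$ contains $0$ or $2$. By Lemma 1(b), $F_0*F$ is then a Wigner function for every Wigner function $F$. Narcowich [6] conjectured the converse. Bröcker and Werner [9] refuted the additivity of spectra that he had proposed as a route to it, but the conjecture itself is recorded as open in [8]. We show that it is false.

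Use Theorem 3, with scale factor $\lambda^2=2$, to construct Wigner functions $F_1$ and $F_2$ with NW spectra $\{0,\pm1\}$ and $\{\pm1,\pm2\}$. By (15) there are square integrable functions $H_1$ and $H_2$, respectively $2J$-positive and $0$-positive, such that
$$\int F_1H_1<0,\qquad\int F_2H_2<0 .$$
Consider the Wigner function
$$F_0(z)=\tfrac12F_1(z)+\tfrac12F_2(z-u).$$
For every Wigner function $F$, both $F_1*F$ and $F_2*F$ are Wigner functions, and hence so is $F_0*F$.

On the other hand, translates of an $L^2$ function tend weakly to zero. For large $|u|$ we therefore have
$$\int F_0H_1<0,\qquad\int F_0\,H_2(\cdot-u)<0 .$$
By Lemma 1(d), the NW spectrum of $F_0$ contains neither $0$ nor $\pm2$.

## 9. Conclusions

The positivity of marginals was known as a consequence of the mixed state quantum condition. We have shown that it is equivalent to that condition once the system may be combined with copies of one non-Gaussian pure state. The reference state cannot be Gaussian, approximate purity does not suffice, and for the first excited state the number of copies cannot be bounded. Like the KLM conditions, the criterion is an infinite hierarchy, and we make no claim about its numerical efficiency.

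We have also found all the sets of commutation relations under which a single function can be admissible. This characterizes the NW spectra of mixed states and disproves Narcowich's convolution conjecture.

Two questions remain. The first is which *mixed* states can serve as the reference in (9). By Theorem 3 and the argument of remark (iii), their NW spectrum must be $\{\pm1\}$, but we do not know whether this is sufficient. The second is which NW spectra occur for states of a given finite rank.

## References

[1] N.C. Dias, J.N. Prata, *Admissible states in quantum phase space*, Ann. Phys. 313 (2004) 110; hep-th/0402008.

[2] D. Kastler, Commun. Math. Phys. 1 (1965) 14; G. Loupias, S. Miracle-Sole, Commun. Math. Phys. 2 (1966) 31, and Ann. Inst. H. Poincaré A 6 (1967) 39.

[3] A. Ibort, V.I. Man'ko, G. Marmo, A. Simoni, F. Ventriglia, *On the tomographic picture of quantum mechanics*, arXiv:1004.0102; Ya.A. Korennoy, V.I. Man'ko, arXiv:1606.07132.

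[4] H. Nha, *Complete conditions for legitimate Wigner distributions*, arXiv:0804.4727.

[5] E. Cordero, M. de Gosson, F. Nicola, *On the positivity of trace class operators*, arXiv:1706.06171.

[6] F.J. Narcowich, J. Math. Phys. 29 (1988) 2036.

[7] M. Frigerio, Z. Van Herstraeten, H. Herbi, J. Davis, N.C. Dias, J.N. Prata, M. Walschaers, U. Chabaud, *Unifying entanglement and nonclassicality via the Narcowich–Wigner spectrum*, arXiv:2611.03544.

[8] N.C. Dias, J.N. Prata, *The Narcowich–Wigner spectrum of a pure state*, arXiv:0812.0043.

[9] T. Bröcker, R.F. Werner, *Mixed states with positive Wigner functions*, J. Math. Phys. 36 (1995) 62.

[10] N.C. Dias, J.N. Prata, *Wigner functions on non-standard symplectic vector spaces*, arXiv:1801.04044.

[11] G.B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[12] R.L. Hudson, Rep. Math. Phys. 6 (1974) 249; F. Soto, P. Claverie, J. Math. Phys. 24 (1983) 97.

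[13] A. Aralov, É. Gillet, V. Nguyen, A. Cosentino, M. Walschaers, M. Frigerio, *Photon catalysis for general multimode multi-photon quantum state preparation*, arXiv:2507.19397.

[14] F. Wei, K.-W. Wu, Z. Liu, Z.-W. Liu, *Robust exponential lower bounds for fermionic and bosonic Gaussian ranks*, arXiv:2610.02172.

[15] M. Hebenstreit, R. Jozsa, B. Kraus, S. Strelchuk, M. Yoganathan, Phys. Rev. Lett. 123 (2019) 080503.

[16] A.M. Kagan, Yu.V. Linnik, C.R. Rao, Sankhyā A 27 (1965) 405.

[17] E.H. Lieb, Invent. Math. 102 (1990) 179; Y. Geng, C. Nair, IEEE Trans. Inf. Theory 60 (2014) 2087.

[18] M. Plávala, M. Kleinmann, Phys. Rev. Lett. 128 (2022) 040405; J.D. Huber, M. Kleinmann, *Certain quantum states already require quantum time evolution*, arXiv:2610.32937.

[19] U. Chabaud, D. Markham, F. Grosshans, *Stellar representation of non-Gaussian quantum states*, arXiv:1907.11009.
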